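\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\sc theorem}[section]
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{cor}[thm]{\sc corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathbf D}
\renewcommand{\S}{\mathbf S}
\newcommand{\step}[1]{\medskip\noindent{\it #1} --- }

\begin{document}

\title{Realizing a pseudogroup on a prescribed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compactly generated minimal pseudogroup of dimension $1$ in which every point is moved by elements of arbitrarily small support. We prove that $G$ is the holonomy pseudogroup of a foliation on a given closed manifold $M$ of dimension at least $4$ if and only if $\chi(M)=0$ and some map $M\to BG$ is onto on fundamental groups. In particular a single pseudogroup, that of Thompson's group, is realized on every closed manifold of dimension at least $4$ with zero Euler characteristic.
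\end{abstract}

\maketitle

\section{Introduction}

The transverse dynamic of a foliation $\F$ on a manifold $M$ is recorded by its holonomy pseudogroup. The existence theorems for foliations of codimension $1$ prescribe either the pseudogroup or the manifold, and leave the other to the construction.

In Haefliger's \emph{realization problem} the pseudogroup is given, and any compact manifold is accepted. Compact generation is necessary \cite{hae2002}. Meigniez showed that it is not sufficient \cite{mei2010}, but that it becomes so when there is no dead end component: the pseudogroup is then realized on some $3$-manifold \cite{mei2016}.

In Thurston's theorem the closed manifold is given, and it carries a foliation as soon as $\chi(M)=0$ \cite{thu1976}. In dimension at least $4$, Meigniez obtained moreover that all the leaves are dense \cite{mei2017}. These constructions bring in new holonomy as they proceed, and the resulting pseudogroup is not prescribed.

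Here we prescribe both. For the pseudogroups that we call \emph{flexible}, we determine all the closed manifolds of dimension at least $4$ on which they are realized: the two evident homotopical conditions suffice (theorem \ref{main}). The class is large, since any minimal pseudogroup becomes flexible after adding two elements supported in an arbitrarily small interval. Some flexible pseudogroups are realized on \emph{every} closed manifold of dimension at least $4$ with $\chi=0$, for instance on $\S^5$.

The proof does not use the existence theorems just quoted, but it borrows from them. Holes, and their treatment by commutators and closed transversals, go back to \cite{thu1976}. Walls bounded by holes, and the use of a circle factor in the core of a hole to fill it without compact leaves, come from \cite{mei2017}; see also \cite{lm2009} for the Morse-theoretic approach. The difficulty is to stay inside a fixed pseudogroup and to obtain all of it. To this end we cancel two singularities by a single wall, whose monodromy need only satisfy an inequality; we fill two linked holes by means of each other; and we recover the whole pseudogroup by a covering argument.

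\section{Pseudogroups and $G$-structures}

Everything is smooth. Let $G$ be a pseudogroup of orientation-preserving local transformations of an oriented $1$-manifold $T$ without boundary. We assume throughout that $G$ is \emph{minimal}: every orbit is dense. Recall that $G$ is \emph{compactly generated} if, for some nonempty relatively compact open $T'\subset T$, the pseudogroup $G\vert T'$ has finitely many generators, each extending in $G$ to a neighborhood of the closure of its domain.

A \emph{$G$-structure} on a manifold $V$ is a Haefliger cocycle with values in the germs of $G$. It is thus given by local \emph{distinguished functions} to $T$, defined up to composition with elements of $G$. It is a \emph{$G$-foliation} if these are submersions, and it is \emph{Morse} if they are Morse functions. The \emph{leaves} of a Morse structure are those of its regular part.

The homotopy classes of $G$-structures on $V$ are the homotopy classes of maps from $V$ to the classifying space $BG$ of the groupoid of germs. The coverings of $BG$ correspond to the \emph{coverings of $G$}, that is, to the covering spaces of $T$ endowed with an action of that groupoid. See \cite{hae1984} and \cite[III.$\mathcal G$]{bh1999}.

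A \emph{$G$-curve} is an open interval or a circle with a $G$-foliation by points, for example a transversal. It inherits an orientation and a pseudogroup. For an open interval $I$ in a $G$-curve, let $G_I$ be the group of compactly supported diffeomorphisms of $I$ which belong to that pseudogroup, and let $G'_I$ be its commutator subgroup.

\medbreak
The germ of a distinguished function at a regular point can be continued along any leafwise path.

\begin{dfn}
A Morse $G$-structure is \emph{exact} if any two distinguished germs at regular points, having the same value, are continuations of each other along some leafwise path.
\end{dfn}

This says that the holonomy pseudogroup on an exhaustive transversal is the whole pseudogroup induced by $G$. So the foliations which realize $G$, up to Haefliger equivalence, are the exact $G$-foliations. The leaves of an exact structure are dense. Hence any regular point can be joined to any other one, or to itself, by a positively transverse path.

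We need three lemmas to keep track of exactness. The first is immediate.

\begin{lem}\label{surgery}
Let $\F$, $\F'$ be Morse $G$-structures which coincide outside a closed set $S$. Assume that every leafwise path of $\F$ with ends off $S$ can be pushed off $S$ in its leaf, relative to its ends, and that no leaf of $\F'$ is contained in $S$. If $\F$ is exact, so is $\F'$.
\end{lem}

\begin{lem}\label{compact}
Let $G$ be compactly generated, and let $V$ carry an exact $G$-foliation. Every compact $K\subset V$ lies in a compact $K'\subset V$ such that any two distinguished germs at points of $K$, having the same value, are continuations of each other inside $K'$.
\end{lem}

\begin{proof}
Cover $\overline{T'}$ by finitely many compact intervals $I_j$, each parametrizing a continuous family of distinguished germs $s_j(t)$ of value $t$. A continuation along a path persists for nearby points and values, along nearby paths. So, by exactness and compactness, some compact $K'$ contains paths which continue:
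\begin{enumerate}
\item for each point of $K$, some distinguished germ at this point to some $s_j(t)$ with $t\in T'$;
\item $\gamma\circ s_j(t)$ to $s_i(\gamma(t))$, whenever these are defined and $\gamma$ is a generator, the inverse of a generator, or the identity.
\end{enumerate}
The extendability of the generators is used in (2). Continuation commutes with composition by germs of $G$. By (1), the two given germs continue to $g\circ s_j(t)$ and $g'\circ s_i(t')$ with $t,t'\in T'$. The germ $g'^{-1}g$ is a word in the generators, and (2) concludes.
\end{proof}

\begin{lem}\label{maximum}
Let $k$ be a Morse function without local extremum on a manifold $U$, and let $Q\subset U$ be compact and contractible in $U$. Then no leaf of $k$ is contained in $Q$.
\end{lem}

\begin{proof}
The closure of such a leaf would be a compact hypersurface, possibly with conical points, and null-homologous modulo $2$. It would bound a compact domain, in whose interior $k$ would have an extremum.
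\end{proof}

\section{The theorem, and an example}

\begin{dfn}
A minimal pseudogroup $G$ is \emph{flexible} if, for every open interval $I\subset T$, the group $G_I$ has no fixed point in $I$.
\end{dfn}

For groups, the latter property is known as being \emph{locally moving} \cite{bmrt}. By minimality, it is enough to check it on the subintervals of one interval.

\begin{thm}\label{main}
Let $G$ be a compactly generated flexible pseudogroup, and let $M$ be a closed connected manifold of dimension $n\ge4$. Then $G$ is realized by a foliation of $M$ if and only if $\chi(M)=0$ and there is a map $M\to BG$ which is onto on fundamental groups.

Moreover, if $\chi(M)=0$, then every such map is homotopic to the classifying map of a foliation realizing $G$.
\end{thm}

In particular, among manifolds of dimension at least $4$, the answer depends only on the homotopy type of $M$.

Let $\Theta$ be Thompson's group of dyadic piecewise linear homeomorphisms of the circle. It is finitely generated and simple. By Ghys and Sergiescu \cite{gs1987}, it is topologically conjugate to a group of smooth diffeomorphisms, with which we identify it. Let $\Gamma$ be generated by $\Theta$ and by any finite set, possibly empty, of diffeomorphisms supported in proper arcs.

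\begin{cor}\label{thompson}
The pseudogroup generated by $\Gamma$ is realized by a smooth foliation on every closed connected manifold of dimension at least $4$ with zero Euler characteristic.
\end{cor}

\begin{proof}
This pseudogroup $G$ is clearly compactly generated and flexible. We check that its coverings are trivial, so that $BG$ is simply connected and the constant map will do.

In a covering, an element supported in a proper arc preserves each sheet over a slightly larger arc, since it is the identity near the ends. A suitable product of such elements of $\Theta$ carries a small dyadic interval once around the circle and back onto itself by the identity. So the covering of the circle has no monodromy. Since $\Gamma$ is generated by elements supported in proper arcs, it preserves each sheet.
\end{proof}

The elements of $\Theta$ supported in a dyadic interval form a group with two generators. Adding a small copy of it to a minimal compactly generated pseudogroup gives a flexible compactly generated one.

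Theorem \ref{main} fails for $n=3$, since every foliation of $\S^3$ has a compact leaf \cite{nov1965}. It also fails without flexibility. If $G$ is generated by an irrational rotation, then $BG$ is a $2$-torus, and every closed realization fibres over the circle \cite{tis1970}. The connected sum of two copies of $\S^1\times\S^4$ satisfies both conditions of the theorem and does not fibre.

\medbreak
From now on $G$ is flexible and compactly generated, and $n\ge4$.

\begin{lem}\label{local}
For every open interval $I$ in a $G$-curve, $G'_I$ acts minimally on $I$.
\end{lem}

\begin{proof}
Since $G_I$ has no fixed point, its orbits accumulate at both ends of $I$. Given $g\in G_I$, one can thus find $j\in G_I$ displacing the support of $g$ off itself. On this support, $gjg^{-1}j^{-1}$ equals $g$. So $G'_I$ has no fixed point, and the same holds for every subinterval. If a proper nonempty closed set were invariant, an element of $G'_I$ with small support would move an endpoint of one of its gaps into that gap.
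\end{proof}

\section{Twists, holes and plugs}

Let $J$ be a $G$-curve. In a product with $J$, the coordinate $t\in J$ is the \emph{height}, and the $G$-foliation it defines is \emph{horizontal}. We write $\S^1=\R/\Z$.

Let $\psi\in G_I$, with $I\subset J$. There is a smooth family $(h_\theta)_{\theta\in\R}$ of diffeomorphisms of $I$, fixing the fixed points of $\psi$, such that
\[
h_0=\mathrm{id},\qquad h_{\theta+1}=h_\theta\circ\psi,\qquad
\mathrm{sign}\,\partial_\theta h_\theta(t)=\mathrm{sign}\,(\psi(t)-t).
\]
Indeed, take a bump function $R\ge0$ of integral $1$, positive on $[0,1]$. Put $\psi_\theta=\int R(s)\,\psi^{\lfloor\theta+s\rfloor}ds$, so that $\partial_\theta\psi_\theta=\sum_i R(i-\theta)(\psi^i-\psi^{i-1})$, and put $h_\theta=\psi_0^{-1}\circ\psi_\theta$.

Given maps $k:V\to J$ and $\theta:V\to\S^1$, the local functions $h_\theta^{-1}\circ k$ define a $G$-structure on $V$, the \emph{twist of $k$ by $(\psi,\theta)$}. It is enough that $\theta$ be defined near the preimage of the support of $\psi$, since elsewhere the structure is that of $k$. Its singularities are the zeros of the form
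\begin{equation}\label{form}
dk-v(\theta,k)\,d\theta,
\end{equation}
where $v(\theta,t)=(\partial_\theta h_\theta)(h_\theta^{-1}(t))$ vanishes exactly when $\psi(t)=t$.

A \emph{foliated product} over a connected manifold $Y$ is a foliation of $Y\times I$, transverse to the verticals and horizontal near the ends of $I$. Every homomorphism $\pi_1Y\to G_I$ is the holonomy of a foliated product, which is a $G$-foliation. It is unique up to a diffeomorphism preserving each vertical and equal to the identity near the ends.

\medbreak
Let $\Sigma$ be a closed manifold, $J_0\subset J$ an open interval, $A$ an open interval in $J_0$, and $a,b\in J_0$ two points, respectively below and above $\overline A$. A \emph{hole} is a $G$-foliation of the tube $\Sigma\times\D^2\times J_0$, minus $\Sigma\times0\times A$, obtained by twisting the height:
\begin{enumerate}
\item over $A$, by $(\phi,\arg)$, where $\phi\in G'_A$ and $\arg$ is the angle in $\D^2$;
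\item below $A$, by $(\psi_-,\theta_-)$, where $\psi_-(a)\ne a$;
\item above $A$, by $(\psi_+,\theta_+)$, where $\psi_+(b)\neq b$.
\end{enumerate}
Here $\theta_\pm:\Sigma\to\S^1$ are \emph{submersions}. The supports of $\psi_\pm$ in $J$ are disjoint from $\overline A$, but need not lie in $J_0$.

\begin{lem}\label{fill}
A hole can be filled: there is a $G$-foliation of the whole tube, equal to the given one outside a compact subset of the interior, all of whose leaves meet $\Sigma\times\partial\D^2\times J_0$.
\end{lem}

\begin{proof}
Write $\phi$ as a product of $g$ commutators in $G_{A_0}$, with $\overline{A_0}\subset A$. In the interior of $\D^2\times A$, modify the height into a function $k_0$ with $g$ cancelling pairs of critical points, those of index $1$ below $\overline{A_0}$ and those of index $2$ above. Its level sets are connected. Over $A_0$ they form a product $S\times A_0$, where $S$ is the surface of genus $g$ with one boundary circle. Without changing anything over $\overline{A_0}$, lower the points of index $1$ to the level $a$ and raise those of index $2$ to the level $b$. This gives $k:\D^2\times J_0\to J_0$, equal to the height outside a compact subset of the interior.

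On $\Sigma\times S\times A_0$, put the foliated product given by the homomorphism $\pi_1S\to G_{A_0}$ which expresses $\phi$ as a product of commutators. We may take it equal to the given twist near $\partial S$. Where $k$ is below $A_0$, twist $k$ by $(\psi_-,\theta_-)$; where it is above, twist $k$ by $(\psi_+,\theta_+)$. These structures fit together.

Since $k$ and $\theta_\pm$ depend on separate variables and $d\theta_\pm\neq0$, the form (\ref{form}) vanishes only where $dk=0$ and $v=0$. This never happens, as $\psi_-$ moves $a$ and $\psi_+$ moves $b$. Finally, one reaches the boundary in a leaf by keeping the point of $\Sigma$ fixed and moving either in a level set of $k$ or over a path in $S$.
\end{proof}

The twists $(\psi_\pm,\theta_\pm)$ must come from somewhere. Along a closed transversal, two holes can provide them for each other.

\begin{lem}\label{plug}
Let $C$ be a closed $G$-curve, $I\subset C$ a small open arc, and $\Delta'$ an $(n-1)$-ball. There are disjoint compact sets $N_1,N_2$ interior to $\Delta'$ and a $G$-foliation of $\Delta'\times C$, the \emph{plug}, such that:
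\begin{enumerate}
\item it is horizontal near the boundary, and every leaf meets the boundary;
\item over $C\setminus I$, it is horizontal outside $N_2$;
\item over $I$, it is a foliated product outside $N_1\cup N_2$;
\item there is an embedded $2$-disk $E\subset\Delta'\setminus N_2$ whose boundary misses $N_1$, passes near $\partial\Delta'$, and has nontrivial holonomy in this product.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_1\cup L_2$ be a Hopf link in $\R^3$, with disjoint tubular neighborhoods $L_i\times\D^2$ in the zero framing. Choose $\theta_i:\R^3\setminus L_i\to\S^1$ equal to $0$ near infinity, to the angle of $\D^2$ on the neighborhood of $L_i$, and to the longitude on the neighborhood of the other component. Embed $\S^{n-4}\times\R^3$ in $\Delta'$, pull back $\theta_i$ and extend it by $0$. Put $\Sigma_i=\S^{n-4}\times L_i$ and $N_i=\Sigma_i\times\D^2$.

Choose open arcs $A_1$, $A_2$ with disjoint closures, such that $A_2\supset C\setminus I$. Then $A_2\cap I$ has two components, one on each side of $A_1$. By lemma \ref{local}, there are a nontrivial $\phi_1\in G'_{A_1}$, and a $\phi_2\in G'_{A_2}$ which is supported in these two components and nontrivial on each. Twist the height by $(\phi_1,\theta_1)$ over $A_1$ and by $(\phi_2,\theta_2)$ over $A_2$.

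On $\Sigma_1$ the map $\theta_2$ is a submersion, and $\phi_2$ moves points of $I$ on both sides of $A_1$. So $N_1$ carries a hole over a subarc of $I$. On $\Sigma_2$ the map $\theta_1$ is a submersion. Take two points $b<a$ of $A_1$ moved by $\phi_1$. The positive arc from $a$ to $b$ contains $\overline{A_2}$, and $N_2$ carries a hole over a slightly larger arc. Fill both holes by lemma \ref{fill}.

Every leaf reaches the complement of the $N_i$, where it is transverse to the verticals, and from there it reaches the boundary. For $E$, take a meridian disk of $\Sigma_1$, slightly larger than $\D^2$ and stretched towards $\partial\Delta'$. The holonomy of $\partial E$ is conjugate to $\phi_1^{\pm1}$.
\end{proof}

\section{Cancelling two singularities}

We use two classical facts about a Morse function $u$ with a pseudo-gradient $X$. Both are local; see \cite{lau2014} and \cite{lau2013}.

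\smallskip
\noindent(M1) Assume that all the orbits descending from a critical point $p$ reach the level $t_*$. Then one can change $u$ in any neighborhood of the disk that they sweep, keeping the same critical points and pseudo-gradient, so as to lower $u(p)$ to any value above $t_*$.

\smallskip
\noindent(M2) Assume that the ascending manifold of $q$ meets the descending manifold of $p$ transversely along a single orbit, and that the other orbits ascending from $q$ reach a level $t^*>u(p)$. Then one can remove $p$ and $q$, without creating critical points, by changing $u$ in any neighborhood of the closure of the part of this ascending manifold below $t^*$.

\smallskip
Two singularities of a $G$-structure which are joined by a transverse arc only have small disks, far from reaching each other's level. We shall stretch one of these disks by making it cross a wall.

\begin{pro}\label{cancel}
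Let $\F$ be an exact Morse $G$-structure without extrema on the closed manifold $M$, and let $q$, $p$ be singularities of indices $\lambda$, $\lambda+1$. Then $M$ carries an exact Morse $G$-structure whose singularities are those of $\F$, except $q$ and $p$.
\end{pro}

\begin{proof}
Put $\mu=n-1-\lambda$. Both $\lambda$ and $\mu$ are at least $1$, and one of them is at least $2$.

\step{A neighborhood of an arc}
Join $q$ to $p$ by an embedded arc $\ell$, positively transverse in its interior and following an axis of a Morse chart at each end. Near $\ell$ the structure is given by a single function $f$ to a $G$-interval $J$, which we identify with $\R$. On an open box $N$ around $\ell$ there are coordinates $(x,y,z)\in\R^\lambda\times\R^\mu\times\R$ in which
\[
f=\eta(z)-|x|^2+|y|^2 .
\]
Here $\eta$ has just two critical points, a quadratic minimum at $z_q$ and a quadratic maximum at $z_p>z_q$, of values $t_q<t_p$. To get these coordinates, extend the Morse coordinates $(x,y)$ as normal coordinates along $\ell$, changing one sign at $p$ if necessary, and solve the equation for $z$ in between.

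Let $K$ be the complement of $N$ and of small open Morse balls at the other singularities. Removing $\ell$ deletes a discrete set from each leaf, so $\F$ is exact on $M\setminus\ell$. Lemma \ref{compact} gives a compact $K'$ disjoint from $\ell$. The sets $B$ and $Z$ defined next will be taken so close to $\ell$ that they miss $K'$.

\step{The two disks}
For a small $\delta>0$, let $D_p$ be the disk $\{y=0,\ f\ge t_p-\delta\}$ around $p$, and $D_q$ the disk $\{x=0,\ f\le t_q+\delta\}$ around $q$. By lemma \ref{local} there are $\phi$ and an open interval $A$, relatively compact in $(t_q,t_p)$, such that
\[
\phi\in G'_A,\qquad t_*:=\phi^{-1}(t_p-\delta)<t_q+\delta .
\]
Note that $t_*$ and $t_p-\delta$ belong to $A$. Choose $\alpha\in(t_q,\inf A)$, $\beta\in(\sup A,t_p)$ and a small $r>0$. Let $\Delta=\{|x|,|y|\le r\}$ and
\[
B=\{(x,y)\in\Delta,\ z_q<z<z_p,\ \alpha\le f\le\beta\}.
\]
The coordinates $(x,y,t=f)$ identify $B$ with the flow box $\Delta\times[\alpha,\beta]$.

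In $\{|x|<r\}$, choose a compact domain $\Omega$ containing $0$ in its interior: a solid torus $\S^1\times\D^{\lambda-1}$ if $\lambda\ge2$, an interval if $\lambda=1$. Choose $\Omega'\subset\{|y|<r\}$ in the same way. Take $r'>0$ much smaller than the size of $\Omega'$, and put
\begin{align*}
D&=D_p\cup\big(B\cap\{y=0,\ f\ge t_*\}\big),\\
D'&=D_q\cup\{x=0,\ |y|\le r',\ z_q\le z\le z_p\}.
\end{align*}
These two disks meet along an arc, so $Z=D\cup D'$ is contractible.

From a point of $N\setminus Z$, move slightly in the leaf so that $x\ne0$ and $y\ne0$. Then increase $|x|^2$ and $|y|^2$ by equal amounts, keeping $z$ fixed. This leafwise path reaches $K$. It avoids $Z$, and it avoids $B$ if it starts outside $B$. Hence \emph{$\F$ is exact on $M\setminus Z$ and on $M\setminus(Z\cup B)$.}

\step{The wall}
In $\Delta$, consider the hypersurface $W=\partial\Omega\times\Omega'$ and its edge $\Sigma=\partial\Omega\times\partial\Omega'$. Let $\kappa:\Delta\setminus\Sigma\to\S^1$ be $0$ outside a thin neighborhood of $W$, increase by one turn as one crosses $W$ outwards from $\Omega$, and equal the angle of $\D^2$ on a tubular neighborhood $\Sigma\times\D^2$. We want to twist the height in $B$ by $(\phi,\kappa)$. The result is undefined along $\Sigma\times A$, which is disjoint from $Z$. To apply lemma \ref{fill}, we must first prolong $\Sigma\times A$ upwards and downwards, avoiding $Z$, to places where it has holonomy.

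\step{Prolonging the edge}
Fix levels $s_-\in(\alpha,\inf A)$ and $s_+\in(\sup A,\beta)$. Near these levels, $Z$ meets $\Delta$ respectively in
\[
Z_-=\{x=0\},\qquad Z_+=\{y=0\}\cup\{x=0,\ |y|\le r'\}.
\]
For each sign, $\Sigma$ lies in one or two disjoint solid tori $\S^1\times\D^{n-2}\subset\Delta$, such that the projection to $\S^1$ is a submersion on $\Sigma$, and such that each torus has a meridian ball disjoint from $Z_\pm$. Indeed, for the sign $+$:
\begin{itemize}
\item if $\mu\ge2$, take the product of a ball containing $\Omega$ with a slight enlargement of $\Omega'$;
\item if $\mu=1$, take the products of a slight enlargement of $\Omega$ with small intervals around the two points of $\partial\Omega'$.
\end{itemize}
From the centre of the meridian ball, a straight segment leaves the torus radially and reaches $\partial\Delta$ without meeting $Z_+$ or a torus again. It runs in an $x$-direction in the first case, and in the $y$-direction in the second. For the sign $-$, exchange $x$ and $y$.

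Consider one of these tori, for the sign $+$. Since $\F$ is exact on $M\setminus(Z\cup B)$, this open set contains an embedded closed transversal $C$. Going twice around it if necessary, we may assume that it has a tubular neighborhood $\Delta'\times C$, foliated horizontally. For the same reason, our segment at the level $s_+$ can be prolonged outside $Z\cup B$ into an embedded leafwise arc ending on $C$. The union of $\Delta$, of a neighborhood of this arc and of $\Delta'$ is then a plaque of a flow box, over a small interval $I^+\ni s_+$. This box identifies $I^+$ with an arc of $C$. Insert in $\Delta'\times C$ the plug of lemma \ref{plug}, for an arc $I$ relatively compact in $I^+$.

As the height runs through the part of $I^+$ below $I$, move the torus, and $\Sigma$ with it, by the following isotopy. Make the torus thin near the meridian ball, drag this thin piece along the arc, and sweep it across the disk $E$. This avoids $Z$ and $N_2$, and at these heights the foliation is horizontal outside $N_2$. At the end the torus also misses $N_1$, and its core is freely homotopic to $\partial E$ in the complement of $N_1\cup N_2$. Keep it in this position over $I$.

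Do the same for every torus and both signs, going downwards for the sign $-$. By general position, the various arcs and transversals can be taken disjoint. We have prolonged $\Sigma\times\D^2\times A$ (with $\D^2$ small) into an embedded tube $\Sigma\times\D^2\times J_0$ disjoint from $Z$. Near either end, each component of the tube carries a foliated product whose holonomy is nontrivial and factors through a submersion $\theta_\pm:\Sigma\to\S^1$. After a vertical reparametrization of the tube, this product is a twist by $(\psi_\pm,\theta_\pm)$ with $\psi_\pm\neq\mathrm{id}$. Elsewhere the tube is horizontal.

Now perform the twist by $(\phi,\kappa)$. Each component of the tube becomes a hole, which we fill. This gives a Morse $G$-structure $\F_1$ on $M$, with the same singularities as $\F$.

The structure $\F_1$ is exact on $M\setminus Z$, by lemma \ref{surgery} applied first to the plugs and then to the tube and the wall. Indeed, leafwise paths can be pushed off the balls $\Delta'$, and radially off $\Sigma\times\D^2$. A path in $M\setminus Z$ which crosses $W$ at a point with $y\ne0$ can be slid to the edge, because every component of $\Omega'\setminus0$ meets $\partial\Omega'$. The new leaves leave the plugs and the tube by lemmas \ref{plug} and \ref{fill}. They leave the neighborhood of the wall, avoiding $Z$, since there they are graphs over $\Delta$.

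\step{The cancellation}
Near $\Delta\cap(\{x=0\}\cup\{y=0\})$, the map $\kappa$ has a lift $\tilde\kappa$ with values in $[0,1]$, equal to $0$ near $\{x=0\}$ and to $1$ near $\{y=0,\ |x|=r\}$. Let $(h_\theta)$ be the family associated with $\phi$. On a neighborhood $U$ of $Z$, the structure $\F_1$ is given by the single function
\[
u=\begin{cases}
h_{\tilde\kappa}^{-1}\circ f&\text{in }B,\\
\phi^{-1}\circ f&\text{near }D\text{, outside }B,\\
f&\text{near }D'\text{, outside }B.
\end{cases}
\]
These formulas agree wherever $f\notin A$, and they match along the sides of $B$. The only critical points of $u$ are $p$ and $q$. By a partition of unity, combine the Euclidean gradient of $f$ in $N$ with $\partial/\partial t$ near $B$. This gives a pseudo-gradient $X$ of $u$, tangent to $\{x=0\}$, to $\{y=0\}$ and to $\{z=z_p\}$.

Let $U_1$ be an open neighborhood of $Z$ whose closure is compact and contractible in $U$. Let $K_1$ be the complement of $U_1$ and of small open Morse balls at the other singularities. Lemma \ref{compact}, for $\F_1$ on $M\setminus Z$, gives a compact $K_1'$ disjoint from $Z$. We shall change $u$ only in $U_1\setminus K'_1$.

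The orbits descending from $p$ lie in $\{y=0\}$. On $\partial D$ one has $u\le t_*$. Indeed, on the bottom face $u=h_{\tilde\kappa}^{-1}(t_*)\le t_*$, because $\phi(t_*)>t_*$; and on the rest $u=\phi^{-1}\circ f$ with $f\le t_p-\delta$. So these orbits all reach the level $t_*$ within $D$. By (M1), we lower $u(p)$ below $t_q+\delta$, by a change very close to $D$.

The orbits ascending from $q$ lie in $\{x=0,\ z<z_p\}$. One of them is $\ell$, along which the two invariant manifolds meet transversely. Every other one leaves $D'$, through $\partial D_q$ or through $\{|y|=r'\}$. This part of $\partial D'$ is disjoint from $D$, so there we still have $u=f\ge t_q+\delta>u(p)$. By (M2), we remove $p$ and $q$ by a change very close to $D'$.

By lemma \ref{maximum}, every leaf of the resulting structure meets $K_1$. The structure is unchanged near $K'_1$, so it is exact.
\end{proof}

\section{Proof of theorem \ref{main}}

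The conditions are necessary. A realization of $G$ is transversely oriented, so $\chi(M)=0$. If a covering of $G$ acquires a section when pulled back to $M$, this section is invariant by leafwise continuation, so by exactness it comes from a section of the covering itself. Hence $\pi_1M\to\pi_1BG$ is onto.

Conversely, assume that $\chi(M)=0$, and start from a $G$-structure on $M$ which is onto on fundamental groups. After a small homotopy, it is Morse.

\step{Removing the extrema}
In a small ball around a minimum, replace the distinguished function by a function $k$ modelled on $(|w|^2-\epsilon)^2+|w'|^2$, where $(w,w')\in\R^2\times\R^{n-2}$. It has a circle of minima at a level $a$, and a point of index $2$ at a level $b>a$. The angle $\theta$ of $w$ is defined on $\{k<b\}$. Twist $k$ by $(\psi,\theta)$, where $\psi$ moves $a$ and is supported below $b$. Since $k$ is invariant by rotation there, (\ref{form}) shows that only the point of index $2$ remains singular. Treat the maxima symmetrically.

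These changes take place in balls, so they do not affect the map on fundamental groups.

\step{Obtaining exactness}
Let $V$ be the regular part. As there is no extremum, some compact subset of $V$ meets every leaf. So we can take a finite union $T_0$ of open transverse arcs with disjoint compact closures, and a relatively compact open $T_1\subset T_0$ meeting every leaf. On $T_0$ one has the holonomy pseudogroup $H$, contained in the pseudogroup $G_0$ induced by $G$. Let $H^+$ be generated by $H$ and by the groups $G_I$, for $I\subset T_0$.

\begin{lem}
$H^+=G_0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of distinguished germs from $T_0$ to $T$, modulo composition on the right with germs of $H^+$. By the target map, $\Lambda$ is a sheaf over $T$, on which the germs of $G$ act. We show that it is a covering.

A distinguished diffeomorphism $g:I_0\to I$ between intervals defines a section over $I$. This section is $G_I$-invariant, because $g^{-1}G_Ig=G_{I_0}\subset H^+$. Since $G_I$ acts minimally, two such sections over $I$ which agree somewhere agree everywhere. Every section is locally of this form. So any two sections over an interval which agree at one point are equal.

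Let $s$ be a section over an interval $(t',t)$, with $t\in T$. Choose $\gamma\in G$, supported very near $t$, with $\gamma(t)>t$. The image of $s$ by $\gamma$ is a section over $(t',\gamma(t))$. It agrees with $s$ near $t'$, so it extends $s$. Likewise, sections extend to the left. Thus $\Lambda$ is a covering of $G$.

Its pullback to $V$ has a tautological section, obtained by continuing a distinguished germ along its leaf up to $T_0$. Every point of $\Lambda$ arises in this way, and $V$ is connected. So $\Lambda$ corresponds to a transitive action of $\pi_1BG$, in which $\pi_1V=\pi_1M$ fixes a point. By our hypothesis $\Lambda$ has a single sheet, which means that $H^+=G_0$.
\end{proof}

Compact generation is invariant by Haefliger equivalence and does not depend on the choice of $T'$ \cite{hae2002}. So $G_0\vert T_1$ has finitely many extendable generators. By the lemma and compactness, these lie in the pseudogroup generated by $H$ and finitely many elements $g$ of the groups $G_I$. Since $T_1$ meets every leaf, $H$ and these elements generate $G_0$.

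For each such $g\in G_I$, take a thin flow box $\D^{n-1}\times I$ parallel to $I$, disjoint from $T_0$ and from the other boxes. Replace its height by a function $k$ with a cancelling pair of critical points: one of index $1$ below the support of $g$, and one of index $2$ at a level $b$ above it. The intermediate levels are balls with a handle $\S^1\times\S^{n-2}$. Let $\theta:\{k<b\}\to\S^1$ vanish near the boundary of the box, turn once along the handle, and be independent of the level over the support of $g$. Twist $k$ by $(g,\theta)$.

Every leaf in the box reaches its boundary, the old leafwise paths can be pushed off the box, and the handle has holonomy $g^{\pm1}$. The holonomy pseudogroup on $T_0$ is now $G_0$: the structure is exact, and has no extremum.

\step{Removing the singularities}
Let $c_i$ be the number of singularities of index $i$, for $1\le i\le n-1$. Define integers $m_i$ by $m_0=0$ and $c_i=m_{i-1}+m_i$. Since $\chi(M)=0$, one has $m_{n-1}=0$.

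For $1\le i\le n-2$, creating a cancelling pair of indices $i,i+1$ in a flow box adds $1$ to $m_i$, and preserves exactness by lemmas \ref{surgery} and \ref{maximum}. So we may assume that every $m_i\ge0$. The singularities then fall into pairs of consecutive indices. Cancelling them one pair after the other by proposition \ref{cancel}, we get an exact $G$-foliation of $M$, that is, a realization of $G$.

\step{The homotopy class}
It remains to see that each modification preserved the homotopy class of the $G$-structure. This is clear for a compactly supported change of a function with values in a $G$-interval.

In the two twists of the present section, $\theta$ is defined on $\{k<b\}$, so the twist makes sense for every function larger than $k$. Raise the circle of minima, respectively the point of index $1$, above the support of the twisting diffeomorphism. The region where $\theta$ is still needed is then empty, respectively contained in a product flow box on which $\theta$ is homotopic to $0$ relative to the lateral boundary. So these twists are homotopies.

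In the plugs and in proposition \ref{cancel}, we twisted a flow box $\Delta\times A$ by some $(\phi,\kappa)$, with $\kappa=0$ near $\partial\Delta$, and filled the resulting hole. In each filled tube, deform $k$ linearly to $k_0$, in the notation of lemma \ref{fill}. The modification is then confined to $\Delta\times A$. There it is the pullback of a $G$-structure on $\D^2\times A$, horizontal near the ends of $A$ and along $1\times A$, by a map $\zeta\times\mathrm{id}$. Here $\zeta:\Delta\to\D^2$ is the second projection on $\Sigma\times\D^2$, and equals $e^{2\pi i\kappa}$ elsewhere. Deforming $\zeta$ linearly to the constant $1$ undoes the modification. This ends the proof of theorem \ref{main}.\qed

\section{Questions}

The construction controls the homotopy class of the $G$-structure, but not that of the tangent hyperplane field, which is prescribed in \cite{thu1976} and \cite{mei2017}.

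\smallskip
{\it Question ---} Can one prescribe it too in theorem \ref{main}?

\medbreak
Flexibility was used to find, along an arbitrary transverse arc, a compactly supported element carrying a point near one end to a point near the other. It implies that some closed transversal is null-homotopic in $BG$.

\smallskip
{\it Question ---} Does theorem \ref{main} hold for every compactly generated minimal pseudogroup with a null-homotopic closed transversal?

\medbreak
A minimal pseudogroup has no dead end component, so theorem \ref{main} says nothing about the cases left between the counterexample of \cite{mei2010} and the positive results of \cite{mei2016}.

\smallskip
{\it Question ---} Let $G$ be compactly generated, with finitely many closed orbits, and flexible on each component of their complement. On which closed manifolds is it realized?

\end{document}
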